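# Reconstructing the Color Glass Condensate from inclusive dileptons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the leading order cross-section for forward dilepton production in proton-nucleus collisions can be inverted exactly and locally, at the hadron level and without observing the recoiling quark. The square of the wave operator in the pair 4-momentum, applied to the rate of photons polarized along the proton beam, gives the dipole distribution $C(x,k_\perp)$ of the nucleus at a single point, times a known factor. The formula holds to all orders in multiple scattering and for any $x$ dependence of $C$. The same operator annihilates every collinear contribution of order $\alpha_s$ at $k_\perp\neq0$. We also prove that no other angular projection admits a local inversion, and that fourth order is minimal.

## 1 Introduction

At small $x$, a fast quark sees a nucleus as a strong classical color field, the Color Glass Condensate. The transverse momentum $l_\perp$ that the quark receives is distributed according to $C(x,l_\perp)$, the Fourier transform of a correlator of two Wilson lines. Gluon saturation should show up as a change in the shape of this function near the saturation scale $Q_s(x)$.

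Gelis and Jalilian-Marian [1] expressed the dilepton cross-section in terms of $C$; the corresponding dipole formulation is found in [2]. Later work added the lepton angular distribution [3,4], the exact kinematics of the recoiling quark [5], and electroweak bosons [6]. The production of a virtual photon and a jet is known at next-to-leading order [7].

In these results, $C$ is seen directly only if the jet is measured [8]. For inclusive dileptons it is integrated over $l_\perp$ and over the quark distribution of the proton. A wide range of $x$ in the nucleus then contributes, a difficulty known from forward hadron production [9]. In practice, $C$ is modeled or fitted [10]. For deep inelastic scattering there are nonlocal inversions by Mellin transforms [11], numerical reconstructions [12], and a recent uniqueness theorem for truncated versions of the dipole kernel [13]. The closest precedent for a local formula is one-dimensional: the Altarelli-Martinelli relation for $F_L$ can be solved for the collinear gluon with a differential operator in $x$ [14].

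In this paper, we undo all the integrations in the inclusive dilepton cross-section. We obtain $C(x,k_\perp)$ from data in an arbitrarily small neighborhood of one pair momentum. To our knowledge, no such formula was known. We use the framework of [1]: leading order, eikonal scattering, a collinear projectile, massless fermions and photon exchange.

Section 2 gives the polarized cross-section. Section 3 shows that the collinear contributions drop out. The inversion formula is derived in Section 4, and its uniqueness is proved in Section 5. We close with the experimental signatures.

## 2 Longitudinal vs. transverse photons

We use $a\cdot b=a^+b^-+a^-b^+-\boldsymbol a_\perp\cdot\boldsymbol b_\perp$. The proton has momentum $P_p^-$, the nucleus has $P_A^+$ per nucleon, and $s=2P_p^-P_A^+$. A quark of momentum $p$ scatters into a quark $q$ and a lepton pair $k=k_1+k_2$ of mass $M$. We set

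$$P\equiv q+k,\qquad P^-=p^-,\qquad \boldsymbol P_\perp=\boldsymbol l_\perp,\qquad t\equiv(p-k)^2=-k_\perp^2-2q^-k^+ .$$

The momentum fractions taken from the proton and from the nucleus are $x_p=P^-/P_p^-$ and $x_g=P^+/P_A^+$, as in [5,6]. Neither is observed. The observed fractions are

$$x_1=\frac{k^-}{P_p^-},\qquad x_2=\frac{k^+}{P_A^+},\qquad x_1x_2s=M^2+k_\perp^2\equiv m_\perp^2 .$$

The nucleus enters through

$$\pi R^2\,C(x_g,l_\perp)=\int d^2\boldsymbol b\,d^2\boldsymbol r\;e^{i\boldsymbol l_\perp\cdot\boldsymbol r}\,\frac1{N_c}\big\langle{\rm tr}\,U(\boldsymbol b)U^\dagger(\boldsymbol b+\boldsymbol r)\big\rangle_{x_g}.$$

For an unpolarized target this depends only on $l_\perp=|\boldsymbol l_\perp|$, and it is the same for quarks and antiquarks. We write $G(x,l_\perp)\equiv\pi R^2\,l_\perp^2\,C(x,l_\perp)$. This is $8\pi^4\alpha_s/N_c$ times the dipole gluon distribution [8]. The proton enters through $F_2(x)=\sum_fe_f^2\,x\,(q_f+\bar q_f)$, taken at a fixed factorization scale.

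The Dirac structure of the amplitude, Eq. (7) of [1], is the conserved current

$$J^\mu=\bar u(q)\left[\frac{\gamma^-(\not p-\not k)\gamma^\mu}{t}+\frac{\gamma^\mu\not P\gamma^-}{P^2}\right]u(p).\tag{1}$$

Let $\epsilon_a$, $a=L,X,Y$, be three real orthonormal polarization vectors. Define $H_{ab}=\frac12\sum_{\rm spins}{\rm Re}\,(J\cdot\epsilon_a)^*(J\cdot\epsilon_b)$ and $\delta_+(q^2)=\theta(q^0)\delta(q^2)$. We take Eqs. (6) and (11) of [1], with the polarization sum left open, and integrate over $x_p$ using the delta function of minus momentum. This gives

$$\frac{d\sigma_{ab}}{d^4k}=\frac{\alpha_{\rm em}^2}{48\pi^5M^2}\int d^4q\;\delta_+(q^2)\,\frac{F_2(x_p)\,\pi R^2C(x_g,l_\perp)}{(p^-)^2}\,H_{ab}.\tag{2}$$

If $\boldsymbol n$ is the lepton direction in the rest frame of the pair, the angular distribution is

$$\frac{d\sigma}{d^4k\,d\Omega}=\frac3{8\pi}\sum_{a,b}(\delta_{ab}-n_an_b)\,\frac{d\sigma_{ab}}{d^4k}.\tag{3}$$

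The choice of axis is essential. The amplitudes of [5,6] are written with the axis along the target, and [3] uses the Collins-Soper axis. We take it along the *projectile*:

$$\epsilon_L=\frac{M}{k^+}\,\frac{p}{p^-}-\frac kM,\qquad \epsilon_i=e_i+\frac{k^i}{k^+}\,\frac p{p^-}\quad(i=X,Y),$$

where $e_i$ are transverse unit vectors and $e_X$ is along $\boldsymbol k_\perp$. Current conservation gives $J\cdot\epsilon_L=MJ^+/k^+$.

Since $\gamma^+u(p)=0$, emission before the nucleus does not contribute to $J^+$. This is the mechanism behind the Callan-Gross relation. In the remaining term, $\gamma^+\gamma^-u(p)=2u(p)$ gives $J^+=2\,\bar u(q)\,l^i\gamma^i\,u(p)/P^2$. Therefore

$$H_{LL}=\frac{M^2}{(k^+)^2}\;\frac{8\,p^-q^+\,l_\perp^2}{(P^2)^2}.\tag{4}$$

The other components will be needed in Section 5. Let $\tau^i$ be Pauli matrices in helicity space, $\hat a\equiv a^i\tau^i$, and $N=2\sqrt{p^-q^-}$. Up to a common phase, $\bar u(q)\gamma^-\gamma^i\gamma^ju(p)=-N\tau^i\tau^j$. Multiplying $\bar u(q)\not q=0$ by $\gamma^-\gamma^iu(p)$ then gives $\bar u(q)\gamma^iu(p)=N\hat q\tau^i/2q^-$. Inserting these in (1), we find

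$$J^+=N\frac{\hat q\,\hat l}{q^-P^2},\qquad J\cdot\epsilon_i=N\Big[B_i+\frac{\hat k\tau^i}{t}\Big],\qquad B_i=\frac1{P^2}\Big[\frac{k^i\,\hat q\,\hat l}{k^+q^-}-\frac{p^-}{q^-}\hat q\tau^i-\tau^i\hat l\Big].\tag{5}$$

The spin average is $\frac12{\rm tr}$.

As a check, set $z=k^-/p^-$. The quantity $\sum_aH_{aa}/[8z(1-z)(p^-)^2]$ is the curly bracket in the main result of [1], Eq. (13). At $k_\perp=0$, for instance, both expressions reduce to

$$\frac{z\,l_\perp^2\,\big[1+(1-z)^2+2z^2l_\perp^2/M^2\big]}{\big[z^2l_\perp^2+(1-z)M^2\big]^2}.$$

So far we have only rotated the known density matrix. The gain is that the one denominator in (4) that varies under the integral depends on $P$ alone. Defining

$$w(k)\equiv(k^+)^2\,\frac{d\sigma_{LL}}{d^4k},\qquad S(P)\equiv\frac{F_2(x_p)\,G(x_g,l_\perp)}{P^-\,(P^2)^2},\qquad\kappa\equiv\frac{\alpha_{\rm em}^2}{6\pi^5},$$

we obtain a translation invariant convolution in Minkowski space:

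$$w(k)=\kappa\int d^4q\;q^+\,\delta_+(q^2)\,S(k+q).\tag{6}$$

We assume that $F_2$ is continuously differentiable and $G$ is continuous. The integral converges because $P^2\ge M^2$ and $x_p,x_g$ are bounded.

The kernel of (6) is a derivative of a Riesz potential [15]. Let $\Theta(q)=\theta(q^0)\theta(q^2)$. For $v$ timelike and future directed, evaluation in the rest frame of $v$ gives

$$\int d^4q\,e^{-v\cdot q}\,\Theta=\frac{8\pi}{(v^2)^2},\qquad\int d^4q\,e^{-v\cdot q}\,\delta_+(q^2)=\frac{2\pi}{v^2}.$$

Differentiating the second integral with respect to $v$ shows that $q^\mu\delta_+(q^2)$ transforms into $4\pi v^\mu/(v^2)^2$. Under this Laplace transform, $\partial^\mu$ becomes $v^\mu$. Hence, as distributions,

$$q^\mu\delta_+(q^2)=\tfrac12\partial^\mu\Theta,\qquad\delta_+(q^2)=\tfrac14\Box\Theta,\qquad\Box^2\Theta=8\pi\,\delta^4(q).\tag{7}$$

## 3 Collinear contributions

It was noted in [1] that the ordinary collinear processes, such as annihilation on antiquarks of the nucleus, must also be included. We show that $\Box^2$ removes all of them through order $\alpha_s$.

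The Born term and its virtual corrections live at $k_\perp=0$. The real corrections $q\bar q\to\gamma^*g$, $qg\to\gamma^*q$ and $gq\to\gamma^*q$ are crossings of a single amplitude. With outgoing quark, antiquark and gluon momenta $r_1,r_2,r_3$, and without couplings and color, it reads

$$T^\mu=\bar u(r_1)\left[\frac{\not\varepsilon\,(\not r_1+\not r_3)\gamma^\mu}{2r_1\cdot r_3}-\frac{\gamma^\mu(\not r_2+\not r_3)\not\varepsilon}{2r_2\cdot r_3}\right]v(r_2).$$

To obtain $w$, we contract $T^\mu$ with the momentum of the projectile parton. The Dirac equation gives

$$r_1\cdot T=\frac{\bar u\not\varepsilon\not r_3\not r_1v}{2r_1\cdot r_3},\qquad r_3\cdot T=\Big(\frac{\varepsilon\cdot r_1}{r_1\cdot r_3}-\frac{\varepsilon\cdot r_2}{r_2\cdot r_3}\Big)\,\bar u\not r_3v .$$

Summing over spins and gluon polarizations,

$$\sum|r_1\cdot T|^2=\sum|r_2\cdot T|^2=8\,r_1\cdot r_2,\qquad\sum|r_3\cdot T|^2=16\,r_1\cdot r_2 .\tag{8}$$

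These are the matrix elements familiar from $F_L$ [14]. They have no denominators.

Let $p'$ be the momentum of the target parton. After crossing, $r_1\cdot r_2$ becomes $p\cdot p'$, $-p\cdot q$ or $-p'\cdot q$. The factor $M^2/(k^+)^2$ from $\epsilon_L$ cancels against the $1/M^2$ of the lepton pair and the $(k^+)^2$ in $w$. The sum of all channels therefore has the form

$$w_{\rm coll}(k)=\int d^4P\;\delta^2(\boldsymbol P_\perp)\,\delta_+(q^2)\,\big[g_0(P)+g_1(P)\,q^++g_2(P)\,q^-\big],\qquad q=P-k,$$

where the $g_j$ contain the parton distributions. By (7), $\Box^2$ turns each kernel into a distribution supported at $P=k$. Since $\boldsymbol P_\perp=0$, it follows that

$$\Box^2w_{\rm coll}=0\qquad(k_\perp\neq0).\tag{9}$$

Like the Lam-Tung relation [16], Eq. (9) holds at order $\alpha_s$ for arbitrary parton distributions.

The $qg$ channel also checks our normalization. Its spin and color average is $1/8N_c$, and (8) gives

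$$w_{qg}=\frac{2\alpha_{\rm em}^2\alpha_s}{3\pi N_c}\int dx_p\,dx_g\;\frac{F_2(x_p)}{x_p}\,g(x_g)\,\frac{q^+\delta_+(q^2)}{p^-\,x_px_gs}.$$

This equals (6) with $G=(8\pi^4\alpha_s/N_c)\,x_g\,g(x_g)\,\delta^2(\boldsymbol l_\perp)$, as it should.

## 4 Inclusive cross-section

We now apply $\Box^2$ to (6). According to (7),

$$\Box^2\big[q^+\delta_+(q^2)\big]=4\pi\,\frac{\partial}{\partial q^-}\,\delta^4(q).$$

For any test function $f$ with compact support in the physical region, exchanging the order of integration gives

$$\int d^4k\;w\,\Box^2f=\kappa\int d^4P\,S(P)\int d^4q\;q^+\delta_+(q^2)\,(\Box^2f)(P-q)=4\pi\kappa\int d^4P\;S\,\frac{\partial f}{\partial P^-}.$$

In other words,

$$\Box^2w(k)=-4\pi\kappa\,\frac{\partial S(k)}{\partial k^-}.\tag{10}$$

The function $S$ is now evaluated at the measured momentum, so that $x_p=x_1$, $x_g=x_2$, $l_\perp=k_\perp$ and $P^2=M^2$. The derivative is taken at fixed $k^+$ and $k_\perp$, and does not act on $G$. Let

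$$\nu(x)\equiv-\frac{d\ln(F_2(x)/x)}{d\ln x}.$$

Using $k^-\partial M^2/\partial k^-=m_\perp^2$, Eq. (10) becomes

$$\Box^2w=\mathcal K(k)\,G(x_2,k_\perp),\qquad\mathcal K(k)=\frac{2\alpha_{\rm em}^2}{3\pi^4}\,\frac{F_2(x_1)}{(k^-)^2M^4}\Big[\nu(x_1)+\frac{2m_\perp^2}{M^2}\Big].\tag{11}$$

Finally, $\Box=(4/s)\,\partial_{x_1}\partial_{x_2}-\nabla^2_{k_\perp}$ and $d^4k=(s/2)\,dx_1dx_2\,d^2\boldsymbol k_\perp$. In terms of the measured variables, for $k_\perp\ne0$,

$$\boxed{\;\Big(\frac4s\frac{\partial^2}{\partial x_1\partial x_2}-\nabla_{k_\perp}^2\Big)^{2}\,\frac{x_2^2\;d\sigma_{LL}^{pA\to l^+l^-X}}{dx_1\,dx_2\,d^2\boldsymbol k_\perp}=\frac{4\alpha_{\rm em}^2}{3\pi^4s}\,\frac{F_2(x_1)}{x_1^2M^4}\Big[\nu(x_1)+\frac{2m_\perp^2}{M^2}\Big]\,k_\perp^2\,\pi R^2\,C(x_2,k_\perp)\;}\tag{12}$$

Equation (12) is the central result of this paper. No integral is left on its right-hand side, and we have not expanded in $Q_s/M$ or $Q_s/k_\perp$. By (9), it is unchanged when collinear terms of order $\alpha_s$ are added to the cross-section, or subtracted to avoid double counting.

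The square bracket is positive whenever $\nu\ge-2$, and in particular whenever the quark distributions decrease with $x$. One can then divide by it and read off $C$.

The cross-section itself receives contributions from all $x_g\ge x_2$, including large values where the classical field description is doubtful. Equation (12) retains only $x_g=x_2$.

Equation (10) remains exact if the factorization scale, or the value of $x$ at which $C$ is evaluated, is any function of $P$. If these are instead tied to $k$, as in the choice $\mu=M$, there are additional terms proportional to the evolution rates of $F_2$ and $C$. Such terms are of relative order $\alpha_s$.

## 5 Other polarizations

One may ask whether the angle-integrated cross-section of [1], or some other angular moment, could be treated in the same way. The most general projection available in an unpolarized collision is

$$\sigma_c=c_L\,\sigma_{LL}+c_T\,(\sigma_{XX}+\sigma_{YY})+c_\Delta\,\sigma_{LX}+c_{\Delta\Delta}\,(\sigma_{XX}-\sigma_{YY}),$$

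with smooth coefficients depending on $(k^+,k^-,k_\perp)$. The angle-integrated rate has $c_L=c_T=1$ and $c_\Delta=c_{\Delta\Delta}=0$.

By a *local inversion* on an open set $O$, on which $M,k_\perp>0$, we mean an identity

$$D\,\frac{d\sigma_c}{d^4k}=E\,S\quad\text{on }O\tag{13}$$

valid for every smooth, compactly supported, azimuthally symmetric $S$. Here $D$ and $E$ are linear differential operators in $(k^+,k^-,k_\perp)$ with smooth coefficients. The operator $D$ has order $m$, and its principal symbol $D_m$ is a nonzero polynomial at every point of $O$. By linearity and density, a formula valid for all $F_2$ and all $G$ must hold for all such $S$.

We prove two statements:

1. A local inversion requires $c_T=c_\Delta=c_{\Delta\Delta}=0$ on $O$.
2. If $Dw=ES$ on $O$, then $D=D'\,\Box^2$ for some differential operator $D'$. In particular, $m\ge4$.

**First statement.** Set $u=2q^+q^--(l_\perp-k_\perp)^2$. The mass shell condition in (2) fixes $l_X=l_\perp-u/2k_\perp$. After the azimuthal integration, and up to nonzero factors depending only on $P$ or only on $k$, the kernel acting on $S$ is

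$$K(P,k)=\frac{H_c}{\sqrt{u\,(4l_\perp k_\perp-u)}},\qquad 0<u<4l_\perp k_\perp,\quad q^\pm>0 .$$

Here $H_c$ is the combination of the $H_{ab}$ corresponding to $\sigma_c$. It is a rational function of $(P^+,P^-,l_\perp)$.

Fix $k\in O$ and take $S$ supported inside this region. The region does not contain $P=k$, so (13) implies $DK=0$ there. Now $DK$, multiplied by the square root, is rational in $P$. It must therefore vanish identically, also for unphysical $P$.

We examine this identity near the curve $u=t=0$. The curve is parametrized by $l_\perp$:

$$q^-=-\frac{k_\perp^2}{2k^+},\qquad q^+=-\frac{k^+(l_\perp-k_\perp)^2}{k_\perp^2},\qquad p^-=\frac{M^2}{2k^+}.$$

Near it, $(u,t,l_\perp)$ are coordinates for $P$, and $P^2\neq0$ for generic $l_\perp$.

If $c_T(k)\neq0$, Eq. (5) shows that $H_c$ has a double pole in $t$, with coefficient $8c_T\,p^-q^-k_\perp^2\ne0$.

If $c_T$ vanishes near $k$, there is at most a simple pole. To find its residue, we note from (5) that

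$$\tfrac12{\rm tr}\big(B_X^\dagger\hat k\tau^X-B_Y^\dagger\hat k\tau^Y\big)=\frac{k_\perp}{P^2}\Big(\frac{k_\perp\,\boldsymbol l_\perp\cdot\boldsymbol q_\perp}{k^+q^-}-2l_X\Big),$$

which equals $-2l_\perp^2/P^2$ at $t=0$. The pole of $H_{LX}$ is $4p^-Mk_\perp\,\boldsymbol l_\perp\cdot\boldsymbol q_\perp/(k^+P^2t)$. On the curve, we thus have

$$t\,H_c=\frac{4p^-k_\perp l_\perp}{k^+P^2}\Big[c_\Delta\,M\,(l_\perp-k_\perp)+2c_{\Delta\Delta}\,k_\perp l_\perp\Big].$$

This is nonzero for generic $l_\perp$ unless $c_\Delta(k)=c_{\Delta\Delta}(k)=0$.

In either case where a pole is present, we can write $K=h\,u^{-1/2}\,t^{-r}$. Here $r=2$ or $1$, and $h$ is smooth and nonzero at generic points of the curve. Scale $u$ and $t$ to zero together. The most singular part of $DK$ is

$$h\sum_{j=0}^md_j\,\partial_u^j\,\partial_t^{m-j}\big(u^{-1/2}t^{-r}\big),\qquad\text{where}\quad D_m(\lambda\nabla u+\mu\nabla t)=\sum_jd_j\,\lambda^j\mu^{m-j}.$$

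The gradients are taken with respect to $(k^+,k^-,k_\perp)$ at fixed $P$. The terms of this sum are distinct monomials in $u$ and $t$, with nonzero numerical factors, so every $d_j$ vanishes. Hence $D_m$ vanishes on the plane spanned by

$$\nabla t=\Big(\frac{k_\perp^2}{k^+},\,2k^+,\,-2k_\perp\Big),\qquad\nabla u-\nabla t=2l_\perp\Big(0,\;\frac{k^+(l_\perp-2k_\perp)}{k_\perp^2},\;1\Big).$$

As $l_\perp$ varies, these planes sweep out a set with nonempty interior in $\mathbb R^3$. Therefore $D_m=0$, which is a contradiction.

The double pole case shows that $c_T=0$ throughout $O$. The simple pole case then gives $c_\Delta=c_{\Delta\Delta}=0$.

**Second statement.** Take $S=\Box^2\Phi/8\pi$, with $\Phi$ an arbitrary azimuthally symmetric test function in $O$. Equations (6) and (7) give $w=-\frac\kappa2\,\partial_-\Phi$, where $\partial_-\equiv\partial/\partial k^-$. Consequently

$$D\,\partial_-=\tilde E\,\Box^2,\qquad\tilde E=-\frac{E}{4\pi\kappa},$$

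as differential operators. Their principal symbols obey

$$D_m\,\zeta_-=\tilde E_{m-3}\,(2\zeta_+\zeta_--\zeta_\perp^2)^2 .$$

The last factor is not divisible by $\zeta_-$, so $\tilde E_{m-3}$ must be. Since $D_m\neq0$, this requires $m\ge4$.

Choose $D'$ with principal symbol $\tilde E_{m-3}/\zeta_-$. The operator $D-D'\Box^2$ has lower order than $D$. It satisfies an identity of the same form, because $\partial_-$ commutes with $\Box$. Repeating this step until the remainder vanishes proves the statement.

## 6 Experimental signatures

Equation (12) does not require differentiating a histogram. The lepton polar angle in our frame is given by $\cos\theta=(k_2^+-k_1^+)/k^+$, and the weight $2-5\cos^2\theta$ projects (3) on $\sigma_{LL}$. For an integrated luminosity $\mathcal L$ and any test function $f$, Eq. (11) gives

$$\Big\langle\frac1{\mathcal L}\sum_{\rm events}\big[2(k^+)^2-5(k_1^+-k_2^+)^2\big]\,\Box^2f(k)\Big\rangle=\int d^4k\;f(k)\,\mathcal K(k)\,G(x_2,k_\perp).\tag{14}$$

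Only events inside the support of $f$ contribute, so that $f$ can be chosen to avoid the quarkonium resonances.

Full angular coverage is not needed either. The six functions $\delta_{ab}-n_an_b$ are linearly independent on any open set of directions. Inverting their Gram matrix on the accepted set gives a weight, supported on that set, which replaces $2-5\cos^2\theta$.

Three consequences follow. First, the change of $C$ from $1/l_\perp^4$ to a flatter behavior near $Q_s$, discussed in [1] for the total momentum of the pair and the jet, appears undistorted in the $k_\perp$ dependence of $\Box^2w/(\mathcal K k_\perp^2)$. Its dependence on $x_2$ gives the growth of $Q_s$.

Second, for two targets at the same collision energy,

$$\frac{\Box^2w_{pA}}{\Box^2w_{pp}}=\frac{G_A(x_2,k_\perp)}{G_p(x_2,k_\perp)}.\tag{15}$$

The quark distributions cancel exactly. This ratio must be independent of $M$ at fixed $x_2$ and $k_\perp$, which tests the formalism without any free parameter.

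Third, integrating (10) from $k^-$ up to the kinematic limit gives $S$ itself. Through (2), the longitudinal rate over the whole phase space then determines the other three structure functions, and hence the violation of the Lam-Tung relation.

The price of locality is statistical. For a Poisson sample, the variance of the estimator in (14) is at most

$$\frac9{\mathcal L}\int d^4k\;(k^+)^4\,(\Box^2f)^2\,\frac{d\sigma}{d^4k}.$$

If the window shrinks to a size $\Delta$ in all four directions, the relative error grows as $\mathcal L^{-1/2}\Delta^{-6}$. Broad windows will therefore be needed. We have not made a numerical feasibility study.

We have also not computed the corrections to (12) from gluon radiation in the nuclear field, from the transverse momentum of the projectile quark, or from quark masses. Since the pointwise limit selects a soft recoiling quark, we expect the radiative corrections to contain logarithms of $M/\Delta$. The smeared form (14), combined with the one-loop amplitudes of [7], is the natural starting point for that calculation.
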